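# On-Off Keying Achieves the Covert Capacity of Non-Coherent Rayleigh-Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covert capacity of the non-coherent Rayleigh block-fading channel is determined for every coherence time and all numbers of antennas. It is the maximum of an explicit function of one variable, and it is achieved by on-off keying from a single antenna. For the single-antenna fast-fading channel, this proves the two-mass-point conjecture of Tahmasbi, Savard, and Bloch. For that channel, it is further shown that the optimal input has exactly two mass points at every sufficiently small covertness level, and the second-order asymptotics are obtained. The second-order term has the usual order $n^{1/4}$ only for intermediate channel gains; otherwise its exponent is larger and depends on the gain.

## I. Introduction

A transmitter that must remain hidden from a warden can typically send only on the order of $\sqrt n$ bits in $n$ channel uses [1]. The constant in this *square root law* is the covert capacity, and it is known for discrete memoryless and Gaussian channels [2], [3]. For the non-coherent fast Rayleigh-fading channel with normalized gain $t$, Tahmasbi, Savard, and Bloch [4] proved that it equals

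$$
\sup_{\mu}\ \sqrt2\,\frac{\mathbb E_\mu\big(tX-\log(1+tX)\big)}{\sqrt{\mathbb E_{\mu\otimes\mu}\Big(\frac{X_1X_2}{1-X_1X_2}\Big)}},\tag{1}
$$

where $\mu$ ranges over finitely supported probability measures on $(0,1)$. They gave non-matching bounds on (1) and conjectured, from numerical evidence, that on-off keying (OOK) is optimal.

To our knowledge, the conjecture has remained open. For block fading, [5] establishes the order $\sqrt n$ but not the constant. The multi-antenna results of [6] concern quasi-static fading and a warden who knows its channel. Second-order asymptotics are known for binary-input discrete channels, under relative entropy [7] and under variational distance [8]; there the second term has order $n^{1/4}$.

We improve the main theorem of [4] in three ways. We solve (1), and obtain the covert capacity for any coherence time and any numbers of antennas (Theorem III.1). For the channel of [4], we show that two mass points are optimal before any limit is taken (Theorem III.2). For the same channel, we find the second-order term (Theorem III.3), which has three regimes because the likelihood ratios have heavy tails.

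Our proofs rest on one observation. Per unit of energy, the information delivered by a symbol is concave in its energy, whereas its effect on the warden's likelihood ratio is convex. A tangency between the two therefore gives a global inequality. Several other ingredients are borrowed. Isotropic inputs are those of [10], and the optimality conditions are those of [4], [9]. Pulse-position modulation (PPM) was used for covertness in [7], [11], and our second-order converse follows the outline of [7], [13]. Selecting a few random transformations of one code is in the spirit of [12]. No result of [4] is needed in the proofs.

Section II fixes notation, and Section III states the model and the results. Section IV proves Theorem III.1, and Section V proves Theorems III.2 and III.3. Technical lemmas are proved in the appendices.

## II. Notation and Conventions

Logarithms are natural, $\mathbb D$ is relative entropy, $Q$ is the Gaussian tail function, and $(x)_j=x(x+1)\cdots(x+j-1)$. We identify distributions with their densities. For a positive semidefinite matrix $\Sigma$ and a function $d$, $\operatorname{tr}d(\Sigma)$ is the sum of $d$ over the eigenvalues. The vector $U$ is uniform on the unit sphere of $\mathbb C^T$, and $\xi,\xi_1,\xi_2,\dots$ are independent exponential variables of mean one. The letter $c$ denotes positive constants that may change between occurrences. For $v>-1$, let

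$$
\phi(v)=(1+v)\log(1+v)-v,\qquad \psi(v)=\frac{\phi(v)}{v^2}=\int_0^1\frac{1-s}{1+sv}\,ds.\tag{2}
$$

## III. System Model and Main Results

The transmitter, receiver, and warden have $N_a$, $N_m$, and $N_w$ antennas. In each coherence block of $T$ symbols, an input $X\in\mathbb C^{T\times N_a}$ produces

$$
Y=\theta_m XH_m+V_m\in\mathbb C^{T\times N_m},\qquad Z=XH_w+V_w\in\mathbb C^{T\times N_w}.
$$

The fading matrices $H_m,H_w$ and noise matrices $V_m,V_w$ have independent $\mathcal{CN}(0,1)$ entries, are independent across blocks, and are unknown to all parties. There is no input constraint. Put $t=\theta_m^2>0$ and $\Sigma=XX^\dagger$. The columns of $Y$ and $Z$ are independent with laws $\mathcal{CN}(0,I+t\Sigma)$ and $\mathcal{CN}(0,I+\Sigma)$, respectively. We write $p_\Sigma$ and $q_\Sigma$ for the laws of $Y$ and $Z$. Then

$$
\mathbb D(p_\Sigma\|p_0)=N_m\operatorname{tr}d(\Sigma),\qquad d(x)=tx-\log(1+tx).\tag{3}
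$$

The *scalar channel* $T=N_a=N_m=N_w=1$ is the channel of [4]. In that case we take $x=|X|^2$ as input and the sufficient statistics $|Y|^2,|Z|^2$ as outputs, so that $p_x$ and $q_x$ are exponential with means $1+tx$ and $1+x$.

A code maps a uniform message $W\in\{1,\dots,M\}$ and an independent key $S$ to $n$ blocks. The key is known to the receiver and may have any distribution. Let $\widehat q$ be the resulting law of the warden's observation, and let $\widehat\delta=\mathbb D(\widehat q\|q_0^{\otimes n})$. Following [4], a throughput $R$ is $\delta$-achievable if some sequence of codes has vanishing average error probability and

$$
\log M=\omega(\log n),\qquad \limsup\widehat\delta\le\delta,\qquad \liminf\frac{\log M}{\sqrt{nT\widehat\delta}}\ge R.
$$

The covert capacity $C$ is the supremum of such $R$. Define

$$
F(x)=\sum_{j\ge1}\frac{(N_w)_j}{(T)_j}x^j\in[0,\infty]\quad(x\ge0),\qquad \rho(b)=\frac{d(b)}{\sqrt{F(b^2)}}\quad(0<b\le1).
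$$

The series, which is ${}_2F_1(N_w,1;T;x)-1$, has radius of convergence one. A *pulse of energy $b$* is the input whose first column is $\sqrt b\,U$ and whose other columns vanish.

**Theorem III.1.** *The function $\rho$ has a unique maximizer $a\in(0,1]$, and for every $\delta>0$,*

$$
C=N_m\sqrt{2/T}\,\rho(a).\tag{4}
$$

*The capacity is achieved by OOK with pulses of energy $a$ and a key of $O(\sqrt n)$ bits.*

*For the scalar channel, the point mass at $a$ is the only maximizer of (1). If $u>0$ is the unique solution of $t=u^2/\sqrt{\phi(u)}$, then*

$$
a=\frac{\sqrt{\phi(u)}}{u}<\frac1{\sqrt2},\qquad C=\sqrt{\frac{2(1+u)\big(u-\log(1+u)\big)^3}{\phi(u)}}.\tag{5}
$$

Three consequences are immediate. First, the conjecture of [4] holds, and the lower bound given there is tight. Second, additional transmit antennas do not increase the covert capacity. Third, $C\to N_m\sqrt{2/N_w}\,(t-\log(1+t))$ as $T\to\infty$. Indeed, $d(b)/b$ is increasing, and $N_wb^2/T\le F(b^2)\le b^2F(1)$, where $F(1)=N_w/(T-N_w-1)$ for $T>N_w+1$ by Gauss's summation formula.

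The remaining results concern the scalar channel. Let $A(\nu)$ be the supremum of $\mathbb I(X;Y)$ over all input distributions on $[0,\infty)$ for which the law of $Z$ has relative entropy at most $\nu$ with respect to $q_0$. It is shown in [4] that, for small $\nu$, the maximizer has finitely many mass points.

**Theorem III.2.** *For all sufficiently small $\nu>0$, the supremum $A(\nu)$ is attained by a unique distribution. It has exactly two mass points, $0$ and $b_\nu$, and $b_\nu\to a$ as $\nu\to0$.*

As in [7], let $M^*(n,\epsilon,\delta)$ be the largest $M$ for which a code has $\widehat\delta\le\delta$ and error probability at most $\epsilon$ for every message and key value. By (5), $a$ decreases and $ta=u$ increases with $t$. Hence $a=2/3$ at a single gain $t_1\approx0.596$, and $ta=2$ at $t_2=4/\sqrt{3\log3-2}\approx3.514$. Put

$$
k_0=\frac{\sqrt{2\delta(1-a^2)}}{a},\qquad \kappa(b)=\frac{\pi b}{(1+b)^{1+1/b}\sin(\pi/b)}.
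$$

**Theorem III.3.** *For $\epsilon\in(0,1)$ and $\delta>0$,*

$$
\log M^*(n,\epsilon,\delta)=nA(\delta/n)-ta\sqrt{k_0}\,Q^{-1}(\epsilon)\,n^{1/4}+o(n^{1/4}),\tag{6}
$$

*and a key of $O(\sqrt n)$ bits suffices. Moreover,*

$$
nA(\delta/n)=C\sqrt{\delta n}+\begin{cases}(c_1+o(1))\,n^{1-\frac1{2a}},& t\le t_1,\\ o(n^{1/4}),& t_1<t<t_2,\\ -(c_2+o(1))\,n^{\frac12-\frac1{2ta}},& t\ge t_2,\end{cases}\tag{7}
$$

*where $c_1=-(a^{-2}-1)\,d(a)\,\kappa(a)\,k_0^{1/a}>0$ and $c_2=\kappa(ta)\,k_0^{1+1/(ta)}>0$.*

In particular, the strong converse holds for maximal error probability. For $t<t_1$ and $t>t_2$, the exponents in (7) exceed $1/4$, so the second-order term does not depend on $\epsilon$. In the first case it is a gain, caused by the heavy tail of the warden's likelihood ratio. In the second it is a loss, caused by the heavy tail of the receiver's.

## IV. Proof of Theorem III.1

### A. The optimal pulse

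Let $\bar p_b$ and $\bar q_b$ be the output laws of a pulse of energy $b$. The warden's likelihood ratio is

$$
L_b(Z)=\frac{\bar q_b(Z)}{q_0(Z)}=(1+b)^{-N_w}\,\mathbb E_U\exp\Big(\frac b{1+b}\|U^\dagger Z\|^2\Big),\tag{8}
$$

and we set $\ell_b=L_b-1$.

**Lemma IV.1.** *For every $\Sigma\succeq0$, $\mathbb E_{q_\Sigma}\ell_b\ge\operatorname{tr}F(b\Sigma)$, with equality if $\Sigma$ has rank at most one. In particular, $\mathbb E_{q_0}\ell_b^2=F(b^2)$.*

*Proof.* Given $U$, the $N_w$ entries of $U^\dagger Z$ are independent $\mathcal{CN}(0,1+\sigma)$, with $\sigma=U^\dagger\Sigma U$. The expectation over $Z$ in (8) is therefore $(1-b\sigma)^{-N_w}$ if $b\sigma<1$, and infinite otherwise. Thus

$$
\mathbb E_{q_\Sigma}\ell_b=\sum_{j\ge1}\frac{(N_w)_j}{j!}\,b^j\,\mathbb E(U^\dagger\Sigma U)^j.
$$

In an eigenbasis of $\Sigma$, with eigenvalues $\sigma_i$, we have $(U^\dagger\Sigma U)^j\ge\sum_i\sigma_i^j|U_i|^{2j}$, with equality for rank at most one. Now use $\mathbb E|U_i|^{2j}=j!/(T)_j$. The last claim follows from $\mathbb E_{q_0}\ell_b^2=\mathbb E_{\bar q_b}\ell_b$. ∎

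The function $\rho$ is continuous on $(0,1]$, with $\rho(1)=0$ if $F(1)=\infty$, and it tends to zero at $0$. Let $a$ be any maximizer. Then $F(a^2)<\infty$, and we put $\lambda=d(a)/F(a^2)$.

**Lemma IV.2.** *For all $x\ge0$, $d(x)\le\lambda F(ax)$, with equality only at $0$ and $a$.*

*Proof.* The function

$$
g(x)=\frac{d(x)}x=t-t\int_0^1\frac{ds}{1+stx}\tag{9}
$$

has $g''<0$, while $F(ax)/x$ is a power series with positive coefficients. Hence $\chi(x)=\lambda F(ax)/x-g(x)$ is strictly convex where it is finite. Furthermore,

$$
\chi(a)=0,\qquad \chi'(a)=-g(a)\,(\log\rho)'(a),
$$

with left derivatives if $a=1$. If $a<1$, then $\chi'(a)=0$, so $\chi>0$ away from $a$. If $a=1$, then $\chi'(1^-)\le0$, so $\chi>0$ on $(0,1)$, and $\chi=\infty$ beyond $1$. ∎

For a probability measure $\mu$ on $(0,1]$, Lemma IV.2 and the Cauchy–Schwarz inequality give

$$
\mathbb E_\mu d(X)\le\lambda\sum_{j\ge1}\frac{(N_w)_j}{(T)_j}a^j\,\mathbb E_\mu X^j\le\rho(a)\sqrt{\mathbb E_{\mu\otimes\mu}F(X_1X_2)}.
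$$

The first inequality is strict unless $\mu$ is the point mass at $a$. This proves that $a$ is unique. For the scalar channel, $F(x)=x/(1-x)$, so it also solves (1). In that case, direct computation gives

$$
b\,(\log\rho)'(b)=\frac1{1-\psi(tb)}-\frac1{1-b^2}.\tag{10}
$$

Thus $a^2=\psi(ta)$. Since $\psi$ decreases from $1/2$ to $0$ on $(0,\infty)$, setting $u=ta$ turns (4) into (5).

### B. Achievability proof

Consider the OOK input that sends a pulse of energy $b$ with probability $\alpha$, and zero otherwise. Its output laws are

$$
r=(1-\alpha)p_0+\alpha\bar p_b,\qquad f=(1-\alpha)q_0+\alpha\bar q_b.
$$

With $h=\log(r/p_0)$, its covertness level and mutual information are

$$
\mathcal K(\alpha,b)=\mathbb D(f\|q_0)=\mathbb E_{q_0}\phi(\alpha\ell_b),\qquad I(\alpha,b)=\alpha N_md(b)-\mathbb E_rh.
$$

Both vanish at $\alpha=0$. As functions of $\alpha$, $\mathcal K$ is convex and strictly increasing, and $I$ is concave.

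**Lemma IV.3.** *Let $a\le\bar b\le1$ with $F(\bar b^2)<\infty$. As $\alpha\to0$ and $b\to a$ with $b\le\bar b$:*

1. *both $\mathcal K(\alpha,b)$ and $-\mathbb E_{q_0}\log(1+\alpha\ell_b)$ are asymptotic to $F(a^2)\alpha^2/2$;*
2. *$\mathbb E_rh$, $\mathbb E_rh^2$, $\mathbb E_{p_0}h$, and $\mathbb E_{p_0}h^2$ are all $o(\alpha)$.*

*Proof.* See Appendix A. ∎

The following form of achievability also serves for Theorem III.3.

**Proposition IV.1.** *Let $b_n\to a$ with $b_n\le\bar b$ as above, and let $\mathcal K(\alpha_n,b_n)=\delta/n$. For $\epsilon\in(0,1)$ and large $n$, there is a code with maximal error probability at most $\epsilon$, with $\widehat\delta\le\delta$, with a key of $O(\sqrt n)$ bits, and with*

$$
\log M\ge nI(\alpha_n,b_n)-ta\sqrt{N_mn\alpha_n}\,Q^{-1}(\epsilon)-o(n^{1/4}).
$$

By Lemma IV.3, $\alpha_n\sim\sqrt{2\delta/(nF(a^2))}$ and $nI(\alpha_n,b_n)\sim N_m\rho(a)\sqrt{2\delta n}$. Taking $b_n=a$ and letting $\epsilon$ tend to zero slowly therefore achieves (4).

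We prove the proposition in two steps. Write $b=b_n$, $\alpha=\alpha_n$, and $k=\lfloor n\alpha-\log n\rfloor$. Let $\mathbf X$ have independent pulses of energy $b$ in $k$ uniformly chosen blocks and zeros elsewhere. Let $\widetilde p$ and $\widetilde q$ be its output laws.

#### 1) Step one: a reliable code of constant weight

In this step, $r$ and $h$ have parameters $(k/n,b)$. A binomial variable with parameters $(n,k/n)$ equals $k$ with probability at least $1/(n+1)$. Hence $\widetilde p\le(n+1)r^{\otimes n}$. By Feinstein's lemma (Appendix A), some code with $M$ codewords in the support of $\mathbf X$ has maximal error probability at most

$$
\mathbb P\Big(\log\frac{p_{\mathbf X}(\mathbf Y)}{r^{\otimes n}(\mathbf Y)}\le\log M+2\log(n+1)\Big)+\frac1n.
$$

Given $\mathbf X$, the log-likelihood ratio can be written as

$$
\sum_{j=1}^{kN_m}\big(tb\,\xi_j-\log(1+tb)\big)-\sum_{i=1}^nh(Y_i).
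$$

Its mean is $nI(k/n,b)$. The first sum has variance $kN_mt^2b^2$ and obeys the central limit theorem. The second has variance at most $n\mathbb E_rh^2=o(k)$. By concavity,

$$
nI(k/n,b)\ge\frac k\alpha I(\alpha,b)\ge nI(\alpha,b)-O(\log n).
$$

Thus a code of the claimed size and reliability exists.

#### 2) Step two: making the code covert

**Lemma IV.4.** *If $m=\lfloor n/k\rfloor\ge2$, then*

$$
\mathbb D(\widetilde q\|q_0^{\otimes n})\le n\big(1+2^{N_w+1}F(b^2)/m\big)\,\mathcal K(1/m,b).
$$

*Proof.* See Appendix B. ∎

Our choice of $k$ gives $1/m\le k/(n-k)\le\alpha(1-cn^{-1/2}\log n)$. Convexity of $\mathcal K$ and Lemma IV.4 then yield, for large $n$,

$$
\mathbb D(\widetilde q\|q_0^{\otimes n})\le\delta-n^{-1/2}.\tag{11}
$$

Consider the transformations that permute the blocks and multiply each block on the left by a unitary matrix. The receiver can undo them, so they preserve error probabilities. A uniformly random transformation maps any of our codewords to a copy of $\mathbf X$.

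Draw $K$ such transformations independently, and let a uniform key select one. Then $\mathbb E\widehat q=\widetilde q$, so

$$
\mathbb E\widehat\delta=\mathbb D(\widetilde q\|q_0^{\otimes n})+\mathbb E\,\mathbb D(\widehat q\|\widetilde q).
$$

By convexity, we may bound the last term for a fixed message. Jensen's inequality over the other $K-1$ transformations, as in the soft-covering argument of [15], gives

$$
\mathbb E\,\mathbb D(\widehat q\|\widetilde q)\le\mathbb E\log\Big(1+\frac{q_{\mathbf X}(\mathbf Z)}{K\widetilde q(\mathbf Z)}\Big)\le K^{-1/2}\,\mathbb E\sqrt{\frac{q_{\mathbf X}(\mathbf Z)}{\widetilde q(\mathbf Z)}},
$$

where $\mathbf Z\sim q_{\mathbf X}$. Since $b\le1$, (8) gives $\widetilde q\ge2^{-kN_w}q_0^{\otimes n}$. Also, $q_{\mathbf X}(\mathbf Z)/q_0^{\otimes n}(\mathbf Z)$ is at most the exponential of a sum of $kN_w$ independent unit exponentials, and $\mathbb Ee^{\xi/2}=2$. The bound is therefore at most $K^{-1/2}2^{3kN_w/2}$.

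For $K=2^{(3N_w+2)k}$, this equals $2^{-k}$. By (11), some choice of the transformations has $\widehat\delta\le\delta$. This proves Proposition IV.1. ∎

### C. Converse proof

We test the code against the OOK output law $f$. Nonnegativity of $\mathbb D(\widehat q\|f^{\otimes n})$ gives, for any code,

$$
\widehat\delta\ge\sum_{i=1}^n\mathbb E\log\big(1+\alpha\ell_b(Z_i)\big).\tag{12}
$$

The contribution of an input to (12) is measured by

$$
G_{\alpha,b}(\Sigma)=\alpha^{-1}\big(\mathbb E_{q_\Sigma}-\mathbb E_{q_0}\big)\log(1+\alpha\ell_b).
$$

The proof has three steps. We first show that this function is convex. We then bound it below uniformly over all inputs, and finally apply Fano's inequality.

#### 1) Step one: convexity

**Lemma IV.5.** *For $\alpha\in(0,1)$, the function $\widetilde G_\alpha=(1-\alpha)G_{\alpha,b}$ is nonnegative, continuous, convex, and zero at $\Sigma=0$. It increases to $\mathbb E_{q_\Sigma}\ell_b$ as $\alpha\downarrow0$. Moreover, $\widetilde G_{1/2}(\Sigma)\ge c\operatorname{tr}\Sigma$ for some $c>0$ depending on $b$.*

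*Proof.* Write $Z=(I+\Sigma)^{1/2}Z_0$ with $Z_0\sim q_0$, and put $B=Z_0Z_0^\dagger$. The matrices $ZZ^\dagger$ and $B^{1/2}(I+\Sigma)B^{1/2}$ are unitarily similar. By (8), $L_b(Z)$ equals

$$
L(\Sigma)=(1+b)^{-N_w}\,\mathbb E_U\exp\Big(\frac b{1+b}U^\dagger B^{1/2}(I+\Sigma)B^{1/2}U\Big).
$$

For fixed $B$, $\log L$ is convex, nondecreasing, and $\|B\|$-Lipschitz in $\Sigma$. The same holds for $\log(1+\beta L)$, where $\beta=\alpha/(1-\alpha)$. Now

$$
\widetilde G_\alpha(\Sigma)=\frac1\beta\,\mathbb E\log\frac{1+\beta L(\Sigma)}{1+\beta L(0)}=\mathbb E\int_{L(0)}^{L(\Sigma)}\frac{dy}{1+\beta y}.
$$

This proves the first two assertions, the second by monotone convergence.

The function $\widetilde G_{1/2}$ is invariant under unitary conjugation. Averaging over conjugates gives $\widetilde G_{1/2}(\Sigma)\ge\widetilde G_{1/2}(T^{-1}(\operatorname{tr}\Sigma)I)$. For $B\ne0$, the convex function $s\mapsto\log(1+L(sI))$ has positive derivative at zero. The last assertion follows. ∎

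#### 2) Step two: a bound for all inputs

**Lemma IV.6.** *For $\eta\in(0,1)$ and all sufficiently small $\alpha$,*

$$
\lambda G_{\alpha,a}(\Sigma)\ge(1-\eta)\operatorname{tr}d(\Sigma)\qquad\text{for every }\Sigma\succeq0.
$$

*Proof.* It suffices to treat $\widetilde G_\alpha$ with $b=a$ and $\alpha\le1/2$. Put $R=2T/a$.

Since $\operatorname{tr}d(\Sigma)\le t^2(\operatorname{tr}\Sigma)^2/2$, the linear bound of Lemma IV.5 handles $\operatorname{tr}\Sigma\le R_0$ for some fixed $R_0>0$.

By Lemmas IV.1 and IV.2, the limit of $\lambda\widetilde G_\alpha(\Sigma)$ is at least $\operatorname{tr}d(\Sigma)$. The open sets $\{\lambda\widetilde G_\alpha>(1-\eta)\operatorname{tr}d\}$ therefore increase to a cover of the compact set $\{R_0\le\operatorname{tr}\Sigma\le R\}$. One of them contains it.

If $\operatorname{tr}\Sigma=R$, some eigenvalue is at least $2/a$, so the limit is infinite. The same compactness argument gives $\lambda\widetilde G_\alpha\ge tR$ on this set for small $\alpha$. By convexity along rays, $\lambda\widetilde G_\alpha(\Sigma)\ge t\operatorname{tr}\Sigma\ge\operatorname{tr}d(\Sigma)$ whenever $\operatorname{tr}\Sigma\ge R$. ∎

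#### 3) Step three: obtaining the bound in Theorem III.1

Let $\mathcal D=\sum_i\mathbb E\operatorname{tr}d(\Sigma_i)$, and let $\epsilon_n\to0$ be the average error probability. Fano's inequality and (3) give

$$
(1-\epsilon_n)\log M\le\mathbb I(W;\mathbf Y|S)+\log2\le N_m\mathcal D+\log2.\tag{13}
$$

By (12) and Lemmas IV.3 and IV.6, for all $\alpha$ below a threshold independent of the code,

$$
\widehat\delta\ge(1-\eta)\frac{\alpha\mathcal D}{\lambda}-(1+\eta)\frac{n\alpha^2F(a^2)}2.
$$

If $\widehat\delta=0$, letting $\alpha\to0$ gives $\mathcal D=0$, which (13) excludes for large $n$. Otherwise choose $\alpha=\sqrt{2\widehat\delta/(nF(a^2))}$, which tends to zero. This gives

$$
(1-\eta)\mathcal D\le(1+\eta/2)\,\rho(a)\sqrt{2n\widehat\delta}.
$$

Since $\log M\to\infty$ and $\eta$ is arbitrary, (13) proves the converse. ∎

## V. Proof of Theorems III.2 and III.3

Throughout this section the channel is scalar, and $x_1=2/a$.

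### A. Optimality of two mass points

The next lemma is an optimality condition with a quantitative gap.

**Lemma V.1.** *For all sufficiently small $\nu$, there are $\alpha=\alpha_\nu$ and $b=b_\nu$ with $\mathcal K(\alpha,b)=\nu$, a number $\gamma>0$, and a function $\Psi$ such that, for all $x\ge0$,*

$$
\mathbb D(p_x\|r)+\Psi(x)=I(\alpha,b)+\gamma\Big(\mathbb E_{q_x}\log\frac f{q_0}-\nu\Big).\tag{14}
$$

*As $\nu\to0$, we have $\alpha\to0$ and $b-a=O(\alpha^s)$ for some $s>0$. Moreover,*

$$
\Psi(x)\ge cx(x-b)^2\quad(x\le x_1),\qquad \Psi(x)\ge\beta_\nu x\quad(x\ge x_1),\tag{15}
$$

*where $c>0$ is independent of $\nu$ and $\beta_\nu\to\infty$.*

*Proof.* See Appendix C. ∎

*Proof of Theorem III.2.* Let $\mu$ be feasible for $A(\nu)$. By (12) with $n=1$, $\mathbb E\log(f/q_0)(Z)\le\nu$. Averaging (14) gives

$$
\mathbb I(X;Y)\le\mathbb E_\mu\mathbb D(p_X\|r)\le I(\alpha,b)-\mathbb E_\mu\Psi(X).
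$$

Hence $A(\nu)=I(\alpha,b)$. Equality forces $\mu$ to be supported on $\{0,b\}$ and $\mathbb E\log(f/q_0)(Z)=\nu$. The latter expectation is strictly increasing in $\mu(\{b\})$, so $\mu(\{b\})=\alpha$. ∎

### B. Second-order asymptotics

Take $\nu=\delta/n$ in Lemma V.1 and put $k=n\alpha$. By Lemma IV.3, $k\sim k_0\sqrt n$ and $nA(\nu)\sim kd(a)$. Proposition IV.1 with $b_n=b_\nu$ gives the lower bound in (6). Steps one and two below give the upper bound, and step three gives (7).

For a codeword $\mathbf x$, define

$$
\jmath=\log\frac{p_{\mathbf x}(\mathbf Y)}{r^{\otimes n}(\mathbf Y)},\qquad J(\mathbf x)=\mathbb E_{p_{\mathbf x}}\jmath\ge0,\qquad \Psi(\mathbf x)=\sum_i\Psi(x_i).
$$

Put $\Lambda=nA(\nu)+1$ and $\mathcal B_n=\{\mathbf x:J(\mathbf x)+\Psi(\mathbf x)\le\Lambda\}$.

#### 1) Step one: a uniform normal bound

**Lemma V.2.** *For every real $y$,*

$$
\liminf_{n\to\infty}\ \inf_{\mathbf x\in\mathcal B_n}\mathbb P_{\mathbf x}\big(\jmath\le\Lambda-y\,ta\sqrt k\big)\ge Q(y).
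$$

*Proof.* Fix a sequence of words $\mathbf x\in\mathcal B_n$. Put $\Delta=\Lambda-J(\mathbf x)$, so that $\Psi(\mathbf x)\le\Delta\le\Lambda=O(k)$. Call an index *small* if $x_i\le x_1$. Let $P$ be the sum of the $x_i$ over small indices, and $P'$ the sum over the others. By (15) and Cauchy–Schwarz,

$$
P'\le\Delta/\beta_\nu,\qquad \sum_{\text{small}}x_i|x_i-b|=O(\sqrt{P\Delta}).\tag{16}
$$

Write $Y_i=(1+tx_i)\xi_i$ and $\eta_i=h(Y_i)-h(\xi_i)$. Then

$$
\jmath=\sum_i\big(tx_i\xi_i-\log(1+tx_i)-\eta_i-h(\xi_i)\big).
$$

Since $0\le h'(z)\le\min(1,2\alpha e^z)$,

$$
0\le\eta_i\le tx_i\xi_i\min\big(1,2\alpha e^{(1+tx_i)\xi_i}\big).
$$

Thus $\|\eta_i\|_2=O(x_i)$ for all $i$. By dominated convergence, $\|\eta_i\|_2\le o(1)x_i$ uniformly over small $i$. By Lemma IV.3, $n\mathbb Eh(\xi)$ and $n\mathbb Eh(\xi)^2$ are $o(k)$. The function $g$ in (9) is Lipschitz, so (16) gives

$$
J(\mathbf x)=(g(b)+o(1))P+O(\sqrt{P\Delta})+o(k).\tag{17}
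$$

As $J$ and $\Delta$ are $O(k)$, this implies $P=O(k)$. Independence across indices now yields

$$
\jmath-J(\mathbf x)=t\sum_{\text{small}}x_i(\xi_i-1)+\mathcal R,\qquad \|\mathcal R\|_2=o(\sqrt k)+O(P')=o(\sqrt k+\Delta).\tag{18}
$$

Passing to a subsequence, we may assume that $\Delta/\sqrt k$ either tends to infinity or stays bounded.

In the first case, (18) gives $\|\jmath-J\|_2=o(\Delta)$. Since $J=\Lambda-\Delta$, the probability in the lemma tends to one by Chebyshev's inequality.

In the second case, $J\sim kd(a)$, so (17) gives $P\sim ka$. By (16), $\sum_{\text{small}}x_i^2\sim ka^2$. These $x_i$ are bounded, so Lyapunov's theorem and (18) show that $(\jmath-J)/(ta\sqrt k)$ converges in law to a standard normal variable. Since $J\le\Lambda$, the claim follows. ∎

#### 2) Step two: counting codewords

Consider a code with $\widehat\delta\le\delta$ and maximal error probability at most $\epsilon$. Sum (14) over the coordinates, average over the code, and use (12). This gives

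$$
\mathbb E\big(J(\mathbf X)+\Psi(\mathbf X)\big)\le nA(\nu)=\Lambda-1.
$$

By Markov's inequality, $\mathbb P(\mathbf X\in\mathcal B_n)\ge1/\Lambda$. For some key value, at least $M/\Lambda$ messages therefore have codewords in $\mathcal B_n$.

Fix $y<Q^{-1}(\epsilon)$ and put $\tau=\Lambda-y\,ta\sqrt k$. By Lemma V.2, the decoding set $\mathcal E$ of each such codeword satisfies

$$
r^{\otimes n}(\mathcal E)\ge e^{-\tau}\,\mathbb P_{\mathbf x}(\mathbf Y\in\mathcal E,\ \jmath\le\tau)\ge e^{-\tau}\big(Q(y)-\epsilon-o(1)\big).
$$

The decoding sets are disjoint, so $\log M\le\tau+O(\log n)$. Letting $y\uparrow Q^{-1}(\epsilon)$ proves (6).

#### 3) Step three: obtaining the three regimes

**Lemma V.3.** *As $\alpha\to0$, uniformly for $b$ in compact subsets of the indicated ranges,*

$$
\mathcal K(\alpha,b)=\begin{cases}\frac12F(b^2)\alpha^2+o(\alpha^{5/2}),&0<b<2/3,\\ \frac12F(b^2)\alpha^2+(\kappa(b)+o(1))\alpha^{1+1/b},&1/2<b<1,\\ o(\alpha^{3/2}),&0<b<2,\\ (\kappa(b)+o(1))\alpha^{1+1/b},&b>1.\end{cases}
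$$

*Proof.* See Appendix D. ∎

Let $b$ be either $a$ or $b_\nu$, and let $\alpha$ solve $\mathcal K(\alpha,b)=\nu$. Put $\alpha_0=\sqrt{2\nu/F(a^2)}$, so that $\alpha\sim\alpha_0$. Lemma V.1 gives $(b-a)\log\alpha\to0$. Hence $\alpha^{1/b}\sim\alpha_0^{1/a}$ and $\alpha^{1/(tb)}\sim\alpha_0^{1/(ta)}$.

Inverting the first two expansions of Lemma V.3 gives

$$
\alpha=\sqrt{\frac{2\nu}{F(b^2)}}+\begin{cases}o(\alpha_0^{3/2}),&a<2/3,\\ -\big(\kappa(a)/F(a^2)+o(1)\big)\alpha_0^{1/a},&a\ge2/3.\end{cases}
$$

Since $p_b=q_{tb}$, we have $I(\alpha,b)=\alpha d(b)-\mathcal K(\alpha,tb)$. Using the last two expansions and $t_1<t_2$,

$$
I(\alpha,b)=\rho(b)\sqrt{2\nu}+\begin{cases}-\big(\lambda\kappa(a)+o(1)\big)\alpha_0^{1/a},&t\le t_1,\\ o(\alpha_0^{3/2}),&t_1<t<t_2,\\ -\big(\kappa(ta)+o(1)\big)\alpha_0^{1+1/(ta)},&t\ge t_2.\end{cases}
$$

The choice $b=a$ bounds $A(\nu)$ from below. The choice $b=b_\nu$ equals $A(\nu)$ and has $\rho(b_\nu)\le\rho(a)$. The expansion therefore holds for $A(\nu)$ with $\rho(a)$ in place of $\rho(b)$. Substituting $\alpha_0=k_0/\sqrt n$ and $\lambda=(a^{-2}-1)d(a)$ proves (7). ∎

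## VI. Conclusion

Over non-coherent Rayleigh block-fading channels, OOK with one pulse energy and one active antenna achieves the covert capacity. For the scalar channel, it is also the exact optimizer at small covertness levels, and the second-order term follows one of three laws according to the gain. We have not minimized the key length, and the second-order term for multiple antennas or longer blocks remains open.

## Appendix A: Auxiliary Results

We use the following two published results.

*Feinstein's lemma* (see [13]). Let $\imath$ be the information density of an input distribution and a channel. For every $M$ and $\tau>0$, some code with $M$ codewords has maximal error probability at most $\mathbb P(\imath\le\log M+\tau)+e^{-\tau}$. The codewords may be taken in any set of input probability one.

*Subadditivity of entropy* [14, Ch. 4]. For $V\ge0$, let $\operatorname{Ent}V=\mathbb E(V\log V)-\mathbb EV\log\mathbb EV$. If $V$ is a function of independent variables and $V\log V$ is integrable, then $\operatorname{Ent}V\le\sum_j\mathbb E\operatorname{Ent}_jV$. Here $\operatorname{Ent}_j$ is taken in the $j$th variable only.

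*Proof of Lemma IV.3.* By (8), $L_b\le2^{N_w}L_{\bar b}$, and $L_{\bar b}$ is square integrable under $q_0$ by Lemma IV.1. For $v\ge-1/2$, both $\phi(v)$ and $v-\log(1+v)$ are at most $cv^2$, and both are asymptotic to $v^2/2$ at zero. Part 1 follows from $\mathbb E_{q_0}\ell_b=0$ and dominated convergence.

For part 2, fix $s\in(0,1]$ with $st<1$, and put $v=\alpha(\bar p_b/p_0-1)$, so that $\mathbb E_{p_0}v=0$. The four quantities are the expectations under $p_0$ of

$$
\phi(v),\qquad (1+v)\log^2(1+v),\qquad \log(1+v)-v,\qquad \log^2(1+v).
$$

Each is at most $c|v|^{1+s}$ in absolute value for $v\ge-1/2$. Jensen's inequality over $U$ gives $\mathbb E_{p_0}(\bar p_b/p_0)^{1+s}\le(1-st)^{-N_m}$. All four are therefore $O(\alpha^{1+s})$. ∎

## Appendix B: Proof of Lemma IV.4

Form $k$ disjoint frames of $m$ blocks. In each frame, independently place one pulse at a uniform position. Applying a uniform permutation of the $n$ blocks to this PPM input gives $\mathbf X$. By convexity,

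$$
\mathbb D(\widetilde q\|q_0^{\otimes n})\le k\operatorname{Ent}V,\qquad V=1+\frac1m\sum_{j=1}^m\ell_b(Z_j),
$$

where the $Z_j$ are independent with law $q_0$.

Put $v=\ell_b(Z_1)/m$ and $R=m^{-1}\sum_{j\ge2}\ell_b(Z_j)$. Subadditivity and (2) give

$$
\operatorname{Ent}V\le m\,\mathbb E\Big[(1+R)\,\phi\Big(\frac v{1+R}\Big)\Big]=m\,\mathbb E\Big[v^2\int_0^1\frac{1-s}{1+sv+R}\,ds\Big].
$$

Let $y=1+sv$. Since $\ell_b\ge2^{-N_w}-1$, we have $y\ge1/2$ and $y+R\ge2^{-N_w}$. The variable $R$ is independent of $v$, has mean zero, and satisfies $\mathbb ER^2\le F(b^2)/m$. Thus

$$
\mathbb E_R\frac1{y+R}=\frac1y+\frac1{y^2}\,\mathbb E_R\frac{R^2}{y+R}\le\frac1y\Big(1+\frac{2^{N_w+1}F(b^2)}m\Big).
$$

By (2) again, $\operatorname{Ent}V\le m(1+2^{N_w+1}F(b^2)/m)\,\mathbb E\phi(v)$. Finally, $\mathbb E\phi(v)=\mathcal K(1/m,b)$ and $km\le n$. ∎

## Appendix C: Proof of Lemma V.1

Since $F(x)\to\infty$ as $x\uparrow1$, choose $x_0\in(1,1/a)$ with $\lambda F(ax_0)/x_0>3t$. Choose a compact interval $\mathcal I\subset(0,1/x_0)$ with $a$ in its interior. For $b\in\mathcal I$, write $G=G_{\alpha,b}$ and

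$$
H(x)=(\mathbb E_{p_x}-\mathbb E_{p_0})h.
$$

We have $H\ge0$ because $h$ is increasing.

**Step 1: approximation on $[0,x_0]$.** For $j\le3$ and $x\le x_0$,

$$
|\partial_x^jq_x(z)|\le c(1+z)^je^{-z/(1+x_0)},\qquad |\partial_x^jp_x(z)|\le c(1+z)^je^{-z/(1+tx_0)}.
$$

For $s\in(0,1]$ and $\alpha\le1/2$, we also have

$$
|\alpha^{-1}\log(1+\alpha\ell_b(z))-\ell_b(z)|\le c\alpha^se^{(1+s)bz/(1+b)},\qquad |h(z)|\le c\alpha^se^{sz}.
$$

The condition $bx_0<1$ is equivalent to $b/(1+b)<1/(1+x_0)$. For a small fixed $s$, the corresponding products are thus integrable, uniformly in $b\in\mathcal I$. Differentiating under the integral and using Lemma IV.1 gives

$$
\|G-F(b\,\cdot)\|_{C^3[0,x_0]}+\|H\|_{C^3[0,x_0]}=O(\alpha^s).
$$

The same domination shows that $G$, $H$, and their derivatives are continuous in $(\alpha,b)$. Define

$$
\widehat\lambda=\frac{d(b)-H(b)}{G(b)},\qquad \Psi=\widehat\lambda G-d+H.
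$$

Then $\Psi(0)=\Psi(b)=0$, and in $C^3[0,x_0]$,

$$
\Psi(x)=\frac{d(b)}{F(b^2)}F(bx)-d(x)+O(\alpha^s).\tag{19}
$$

**Step 2: choice of $b$.** For small $\nu$, the solution $\alpha$ of $\mathcal K(\alpha,b)=\nu$ is continuous in $b\in\mathcal I$ and tends to zero uniformly. By (19) and (10),

$$
\Psi'(b)=g(b)\Big(\frac1{1-b^2}-\frac1{1-\psi(tb)}\Big)+O(\alpha^s).
$$

The bracket vanishes at $a$ and has positive derivative on $\mathcal I$. The intermediate value theorem gives $b=b_\nu$ with $\Psi'(b)=0$, and necessarily $b-a=O(\alpha^s)$. In particular, $\widehat\lambda\to\lambda$.

**Step 3: the gap.** All terms in (19) vanish at zero. Since $\Psi(x)/x=\int_0^1\Psi'(\sigma x)\,d\sigma$, we may divide (19) by $x$ and keep an $O(\alpha^s)$ error in $C^2[0,x_0]$. As $F(bx)/x$ is convex,

$$
(\Psi(x)/x)''\ge-g''(x)-O(\alpha^s)\ge2c\qquad\text{on }[0,x_0].
$$

The function $\Psi(x)/x$ has a double zero at $b$, so $\Psi(x)\ge cx(x-b)^2$ on this interval.

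By Lemma IV.5, $G(x)/x$ is nondecreasing. Hence, for $x\ge x'>0$,

$$
\Psi(x)/x\ge\widehat\lambda G(x')/x'-t.
$$

For $x'=x_0$, the right side is at least $t$ when $\nu$ is small. This extends the first bound in (15) to $[0,x_1]$, after decreasing $c$.

For $x'=x_1$, note that $G(x_1)$ is the expectation of the nonnegative variable

$$
\alpha^{-1}\log\frac{1+\alpha\ell_b((1+x_1)\xi)}{1+\alpha\ell_b(\xi)}.
$$

Fatou's lemma gives $\liminf G(x_1)\ge F(ax_1)=\infty$. This proves the second bound in (15).

**Step 4: the identity.** Up to constants independent of $x$, $\mathbb D(p_x\|r)$ equals $d(x)-H(x)$, and $\mathbb E_{q_x}\log(f/q_0)$ equals $\alpha G(x)$. With $\gamma=\widehat\lambda/\alpha$, the two sides of (14) therefore differ by a constant. Averaging over the OOK input, on whose support $\Psi$ vanishes, shows that the constant is zero. ∎

## Appendix D: Proof of Lemma V.3

Put $\zeta=1+1/b$. Under $q_0$, the variable $L_b$ has density $\zeta(1+b)^{-\zeta}y^{-\zeta-1}$ for $y\ge1/(1+b)$. Its moments of order below $\zeta$ are finite, locally uniformly in $b$.

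For $v\ge-1$, we have $|\phi(v)-v^2/2|\le c|v|^\sigma$ if $2\le\sigma\le3$, and $\phi(v)\le c|v|^\sigma$ if $1<\sigma\le2$. Choosing $5/2<\sigma<\zeta$ in the first bound proves the first expansion. Choosing $3/2<\sigma<\zeta$ in the second proves the third.

For the other two, let $\phi_*(v)=\phi(v)-v^2/2$ if $1/2<b<1$, and $\phi_*=\phi$ if $b>1$. The latter case is also computed, with hypergeometric functions, in [4, Appendix C]. Substituting $v=\alpha y$ gives

$$
\mathbb E_{q_0}\phi_*(\alpha\ell_b)=\alpha^\zeta(1+b)^{-\zeta}\,\zeta\int_{\alpha/(1+b)}^\infty\phi_*(v-\alpha)\,v^{-\zeta-1}\,dv.
$$

On this range, $|v-\alpha|\le\max(1,b)\,v$. Thus $|\phi_*(v-\alpha)|$ is at most $c\min(v^3,v^2)$ in the first case, where $2<\zeta<3$. It is at most $c\min(v^2,v\log(2+v))$ in the second, where $1<\zeta<2$. Dominated convergence applies, locally uniformly in $b$.

Two integrations by parts evaluate the limit:

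$$
\zeta\int_0^\infty\phi_*(v)\,v^{-\zeta-1}\,dv=b\int_0^\infty\phi_*''(v)\,v^{-1/b}\,dv=\frac{\pi b}{\sin(\pi/b)}.
$$

Here $\phi_*''(v)$ is $-v/(1+v)$ or $1/(1+v)$, respectively, and we used $\int_0^\infty v^{x-1}(1+v)^{-1}dv=\pi/\sin(\pi x)$ for $0<x<1$. ∎
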